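\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\un}{\underline{n}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\OS}{OS}

\begin{document}

\title{Koszul and non-Koszul wonderful models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko proved that the cohomology ring of $\Mbar_{0,n}$ is Koszul, and conjectured that the cohomology ring of a De Concini--Procesi wonderful model is Koszul whenever it is quadratic. We prove this conjecture for supersolvable arrangements with arbitrary building sets, and for all models of dimension at most three. We disprove it in every dimension from four on. The counterexamples have flag nested set complexes, and their Koszulness detects the homology of an arbitrary finite simplicial complex. In particular, it can depend on the characteristic, and it can fail arbitrarily late in the resolution.
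\end{abstract}

\maketitle

\section{Introduction}

A complex hyperplane arrangement together with a building set $\calG$ of its flats determines a smooth projective variety $Y_\calG$, the wonderful model of De Concini and Procesi \cite{DCP}. Its cohomology ring depends only on combinatorial data and makes sense for any matroid \cite{FY}. The braid arrangement with its minimal building set gives $\Mbar_{0,n+1}$. Dotsenko \cite{Dot} proved that $H^\bullet(\Mbar_{0,n+1},\mathbb{Z})$ is Koszul and deduced a presentation of the rational homotopy Lie algebra. He then conjectured \cite[Section 5]{Dot} that $H^\bullet(Y_\calG,\mathbb{Z})$ is Koszul if and only if it is quadratic.

The following has been established since. Mastroeni and McCullough \cite{MM} proved Koszulness for the maximal building set of any matroid, and for augmented Chow rings. Coron \cite{Cor} found quadratic Gr\"obner bases for supersolvable lattices whose building set is compatible with a maximal chain of modular flats: it must contain the chain and be stable under nonempty intersections with its members. This covers the minimal building sets of connected supersolvable matroids and the extended modular operad. Coron, Ferroni and Li \cite{CFL} and Xiong \cite{Xi} observed that if the ring is quadratic, then every member of $\calG$ other than an atom is the join of two smaller members. Following \cite{Xi}, we call such building sets \emph{constructible}. Two constructible classes, the flag and the complete building sets, are studied in \cite{CFL}. The conjecture that their rings are Koszul is attributed to those authors in \cite[Section 1]{Xi}, although completeness alone does not force quadraticity \cite[Example 9.3]{CFL}.

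We settle Dotsenko's conjecture. On the positive side, for a supersolvable matroid and \emph{any} building set, the properties of being constructible, flag, quadratic and Koszul are equivalent (Theorem \ref{th:SS}). We prove more than Koszulness: the ring has a linear resolution over the face ring of the nested set complex. The same argument applies to the maximal building set of any matroid. As a consequence, the rational homotopy Lie algebras of these models, including $\Mbar_{0,n+1}$, embed in partially commutative Lie algebras (Theorem \ref{th:homotopy}).

In general the conjecture is false. To a flag simplicial complex $\Delta$ we attach a wonderful model with a flag building set, whose cohomology over a field $\kk$ is Koszul exactly when $\widetilde H_i(\Delta,\kk)=0$ for all $i\ge1$ (Theorem \ref{th:universal}). The smallest counterexample obtained in this way is a fourfold coming from six hyperplanes. Its dimension is optimal, since the conjecture holds up to dimension three (Theorem \ref{th:low}). There is also a counterexample which is both flag and complete (Example \ref{ex:complete}). We do not give a Koszulness criterion for all building sets; our examples show that any such criterion must depend on the field.

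The positive result rests on a resolution built from Orlik--Solomon algebras of initial matroids. It is a relative of the Leray model of \cite{BDF} and of the complexes computing tropical cohomology in \cite{AP}, though we prove its exactness directly. The negative result uses a trivial extension which occurs as a quotient of the cohomology ring. Trivial extensions were used to construct abstract quadratic Gorenstein algebras which are not Koszul in \cite{MSS}, with late failure in \cite{MS}, and with dependence on the homology of a simplicial complex in \cite{DV}.

Throughout, $\kk$ is a field and $\un=\{1,\ldots,n\}$. Cohomological degrees are halved. The homology of a poset is that of its order complex, and the empty poset has $\widetilde H_{-1}=\kk$.

\section{Recollections}

\subsection{Building sets and their rings}

Let $M$ be a simple matroid of rank $r$ on a set $E$. A \emph{building set} is a set $\calG$ of nonempty flats such that, for every flat $F$, the restriction $M|F$ is the direct sum of its restrictions to the maximal members of $\calG$ contained in $F$. These members are the \emph{factors} of $F$. We always assume that $E\in\calG$.

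A subset of $\calG$ is \emph{nested} if it contains no antichain of size at least two whose join is in $\calG$. An antichain in a nested set is the set of factors of its join \cite[Proposition 2.8]{FK}. Nested sets form a simplicial complex $\calN$, which is a cone with apex $E$. We call $\calG$ \emph{flag} if $\calN$ is a flag complex. For $\sigma\in\calN$, we write $\sigma_{<G}$ for the union of the members of $\sigma$ strictly contained in $G$; it is a flat.

Let $R=\kk[\calN]$ be the face ring, with generators $x_G$ for $G\in\calG$, and put
\[
A=R/(\theta_a\colon a\in E),\qquad \theta_a=\sum_{G\ni a}x_G .
\]
The same definition works over $\mathbb{Z}$. By \cite{FY}, a basis of $A$ over $\mathbb{Z}$, and hence over $\kk$, is formed by the monomials
\begin{equation}\label{eq:FY}
\prod_{G\in\sigma}x_G^{m_G},\qquad \sigma\in\calN,\quad 0<m_G<\rk G-\rk\sigma_{<G}.
\end{equation}
If $M$ comes from a complex arrangement, then $A$ is the cohomology ring of $Y_\calG$, which has dimension $r-1$. The boundary divisors $D_G$, for $G\ne E$, have classes $x_G$, and a set of them has a common point exactly when it is nested. For a Boolean matroid, $Y_\calG$ is toric.

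\subsection{The simplicial presentation}

Put $h_G=-\sum_{K\supseteq G}x_K$. This is a triangular change of variables, and $h_a=-\theta_a$ for an atom $a$. The next statement is a form of \cite[Theorem 2.9]{PaP}.

\begin{proposition}\label{prop:pres}
The defining ideal of $R$ is generated by the products
\begin{equation}\label{eq:rel}
(h_G-h_{G_1})\cdots(h_G-h_{G_k}),
\end{equation}
where $G_1,\ldots,G_k$ is an antichain in $\calG$ with $k\ge2$ and with join $G\in\calG$.
\end{proposition}

\begin{proof}
A monomial of \eqref{eq:rel} has the form $x_{K_1}\cdots x_{K_k}$ with $K_i\supseteq G_i$ and $K_i\not\supseteq G$. If the $K_i$ were nested, then $G$ would lie in a factor of their join, that is, in some $K_i$. So \eqref{eq:rel} vanishes in $R$. For a monomial order in which smaller flats give larger variables, the leading term of \eqref{eq:rel} is $x_{G_1}\cdots x_{G_k}$, and these monomials generate the defining ideal of $R$.
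\end{proof}

Thus $A$ is quadratic if and only if it is defined by the relations $h_a=0$ and the products with $k=2$. This is the case when $\calG$ is flag.

\begin{corollary}[\cite{CFL,Xi}]\label{cor:constr}
If $A$ is quadratic, then $\calG$ is constructible.
\end{corollary}

\begin{proof}
Suppose that $F\in\calG$ is neither an atom nor a join of two smaller members. Send $h_F$ to a variable $z$ and all other $h_G$ to zero. This kills the products with $k=2$, so it defines a surjection $A\to\kk[z]$, contradicting \eqref{eq:FY}.
\end{proof}

The relations \eqref{eq:rel} are homogeneous for the grading by the monoid of flats under join, in which $h_G$ has degree $G$. We write $A=\bigoplus_K A_K$ for this grading. For a flat $F$, the subalgebra $A^F=\bigoplus_{K\subseteq F}A_K$ is a retract of $A$, and it is the tensor product of the rings associated with the factors of $F$. By \eqref{eq:rel} with $G=E$, we have $A_E=h_EA$.

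\subsection{Koszul algebras}

Let $S$ be a standard graded commutative $\kk$-algebra, and let $V$ be a finitely generated graded $S$-module. Put
\[
\mathsf{P}^S_V=\sum_{i,j}\dim\Tor_i^S(V,\kk)_j\,s^iz^j .
\]
We call $V$ \emph{$m$-linear} if $\Tor^S_i(V,\kk)$ is concentrated in degree $i+m$ for all $i$. The algebra $S$ is \emph{Koszul} if $\kk$ is $0$-linear. Algebras with a quadratic Gr\"obner basis, in particular face rings of flag complexes, are Koszul \cite[Chapter 4]{PP}.

A surjection $S\to T$ gives the change of rings spectral sequence
\begin{equation}\label{eq:change}
\Tor_p^T(\kk,\kk)\otimes\Tor_q^S(T,\kk)\Longrightarrow\Tor^S_{p+q}(\kk,\kk).
\end{equation}
We use two standard facts.
\begin{itemize}
\item[(K1)] If $S$ is Koszul and $T$ is $0$-linear over $S$, then $T$ is Koszul \cite[Chapter 2, Corollary 5.4]{PP}. In this case \eqref{eq:change} degenerates for degree reasons, so $\Tor^S(\kk,\kk)\to\Tor^T(\kk,\kk)$ is onto.
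\item[(K2)] If $S\to T$ is a retraction of graded algebras, then $\mathsf{P}^S_V=\mathsf{P}^S_T\,\mathsf{P}^T_V$ for every finitely generated graded $T$-module $V$ \cite{Her}. In particular, a retract of a Koszul algebra $S$ is $0$-linear over $S$.
\end{itemize}
Over $\mathbb{Z}$, the degree $j$ part of the reduced bar complex of $A$ is a complex of free abelian groups of finite rank, placed in homological degrees at most $j$. By universal coefficients, the integral ring is Koszul if and only if $A$ is Koszul over every field. We may therefore work over $\kk$.

\subsection{Orlik--Solomon algebras}

Let $M$ be a loopless matroid on a totally ordered set $E$. The algebra $\OS(M)$ is the quotient of the exterior algebra on generators $e_a$, $a\in E$, by the ideal generated by $\partial e_C$ for all circuits $C$, or equivalently for all dependent sets $C$. Here $\partial$ is the odd derivation with $\partial e_a=1$.

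A \emph{broken circuit} is a circuit with its least element removed. A set is \emph{nbc} if it contains no broken circuit. Equivalently, $I$ is nbc if no $c\in E$ lies in the closure of $\{i\in I\colon i>c\}$. Order the subsets of a given size colexicographically. By the nbc basis theorem \cite[Section 3.1]{OT}, the class of $e_I$ in $\OS(M)$ is a combination of smaller monomials if and only if $I$ is not nbc.

If every dependent set of $M$ is dependent in a loopless matroid $M'$ on $E$, then every nbc set of $M'$ is nbc in $M$. Applying this to $M/F$ and $(M|F')/F\oplus M/F'$, and noting that nbc sets restrict to nbc sets, we obtain the following.
\begin{itemize}
\item[(N)] Let $F\subseteq F'$ be flats such that $I\setminus F'$ is nbc in $M/F'$. Then $I\setminus F$ is nbc in $M/F$ if and only if $I\cap(F'\setminus F)$ is nbc in $(M|F')/F$.
\end{itemize}

\section{Koszulness for supersolvable arrangements}

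Fix a total order on $E$. The \emph{initial matroid} of $\sigma\in\calN$ is the loopless matroid
\[
M_\sigma=\bigoplus_{G\in\sigma\cup\{E\}}(M|G)/\sigma_{<G}.
\]
Its bases are the bases of $M$ that meet each $G\in\sigma$ in $\rk G$ elements. Equivalently, they are the bases of maximal weight for any $w=\sum_{G\in\sigma}t_G\mathbf{1}_G\in\mathbb{R}^E$ with all $t_G>0$. Hence, for $\tau\subseteq\sigma$, dependent sets of $M_\tau$ are dependent in $M_\sigma$. It follows that for an nbc set $I$ of $M$,
\[
\calN_I=\{\sigma\in\calN\colon I\text{ is nbc in }M_\sigma\}
\]
is a subcomplex of $\calN$.

\begin{theorem}\label{th:res}
For any $M$ and $\calG$, there is an exact sequence of graded $R$-modules
\[
0\to P_r\to\cdots\to P_1\to P_0\to A\to0
\]
in which $P_p$ has a filtration with quotients $\kk[\calN_I](-p)$, where $I$ runs over the nbc sets of size $p$. If $\calG$ is flag and every $\calN_I$ is an induced subcomplex of $\calN$, then $A$ is $0$-linear over $R$, and $A$ is Koszul.
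\end{theorem}

\begin{proof}
We construct $P$ as a quotient of a Koszul complex, filter its terms, and show that they are Cohen--Macaulay. Exactness then follows from the acyclicity lemma.

\smallskip\noindent\emph{Step I: the complex.}
Let $\mathfrak{o}_\sigma\subset\bigwedge(e_a\colon a\in E)$ be the defining ideal of $\OS(M_\sigma)$. For a nonzero monomial $\mu$ of $R$, let $\sigma(\mu)\in\calN$ be its support. Since $\mathfrak{o}_\tau\subseteq\mathfrak{o}_\sigma$ for $\tau\subseteq\sigma$, the subspace $\bigoplus_\mu\mu\otimes\mathfrak{o}_{\sigma(\mu)}$ is an ideal of $R\otimes\bigwedge(e_a)$. The quotient is
\[
P=\bigoplus_\mu\mu\otimes\OS(M_{\sigma(\mu)}).
\]
Let $P_p$ be its part of exterior degree $p$, and give each $e_a$ internal degree one. Then $P_0=R$, and $P_p=0$ for $p>r$.

The Koszul differential $de_a=\theta_a$ equals $\sum_Gx_G\iota_G$, where $\iota_G$ is the odd derivation sending $e_a$ to $1$ if $a\in G$ and to $0$ otherwise. If $G\in\sigma$, then each circuit $C$ of $M_\sigma$ is contained in $G$ or disjoint from it. In both cases $\iota_G\partial e_C=0$, so $\iota_G$ preserves $\mathfrak{o}_\sigma$. Apply this with $\sigma=\sigma(x_G\mu)$ whenever $x_G\mu\neq0$. It shows that $d$ descends to $P$.

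We have $H_0(P)=A$. Since $P$ is a differential graded algebra, each $H_p(P)$ is a finitely generated $A$-module, and so has finite length.

\smallskip\noindent\emph{Step II: the filtration.}
Filter $P_p$ by the submodules generated by the $e_J$ with $J\le I$, for $|I|=p$. The quotient corresponding to $I$ is generated by $e_I$ and is graded by the monomials of $R$. The element $\mu e_I$ is nonzero in it exactly when $I$ is nbc in $M_{\sigma(\mu)}$. So this quotient is $\kk[\calN_I](-p)$ if $I$ is nbc in $M$, and zero otherwise.

\smallskip\noindent\emph{Step III: the complexes $\calN_I$.}
For a loopless ordered matroid $M$ and an nbc set $I$, let $Q(M,I)$ be the poset of flats $F\ne\varnothing,E$ such that $I\setminus F$ is nbc in $M/F$. By (N), each open interval $(K,K')$ of $Q(M,I)\cup\{\varnothing,E\}$ is isomorphic to $Q((M|K')/K,\,I\cap(K'\setminus K))$.

\begin{lemma}\label{lm:Q}
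If $M$ has rank $r\ge1$, then $\widetilde H_j(Q(M,I),\kk)=0$ for $j\ne r-2$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$ the poset is empty, so let $r\ge2$ and write $Q=Q(M,I)$. If $I$ is empty, we replace it by $\{\min E\}$, which does not change $Q$. Put $a=\max I$.

We claim that if $F\in Q\cup\{\varnothing\}$, then $I\setminus(F\vee a)$ is nbc in $M/(F\vee a)$. We may assume $a\notin F$. If the claim fails, some $c\notin F\vee a$ lies in the closure of $F\vee a$ together with elements of $I$ greater than $c$. At least one such element is needed, so $c<a$. Then $I\setminus F$ is not nbc in $M/F$, a contradiction.

Let $\mathcal{H}\subseteq Q$ consist of the flats with $F\vee a=E$. They have rank $r-1$, so they are maximal in $Q$. The inequalities $F\le F\vee a\ge\varnothing\vee a$ show that $Q\setminus\mathcal{H}$ is contractible. Therefore
\[
\widetilde H_j(Q,\kk)=\bigoplus_{F\in\mathcal{H}}\widetilde H_{j-1}(Q(M|F,I\cap F),\kk),
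\]
and the induction hypothesis applies.
\end{proof}

The link of a chain of $s$ elements of $Q(M,I)$ is a join of $s+1$ open intervals. By the lemma, its reduced homology is concentrated in degree $r-2-s$. By Reisner's criterion, $Q(M,I)$ is Cohen--Macaulay of dimension $r-2$.

If $\calG$ is the maximal building set, nested sets are chains. Repeated use of (N) shows that $I$ is nbc in $M_\sigma$ if and only if $I\setminus F$ is nbc in $M/F$ for all $F\in\sigma$. So in this case $\calN_I$ is the cone with apex $E$ over the order complex of $Q(M,I)$.

For any $\calG$, the cones spanned by $\{\mathbf{1}_G\}_{G\in\sigma}$, for $\sigma\in\calN$, form a simplicial fan whose support does not depend on $\calG$ \cite{FY,FS}. The subfan corresponding to $\calN_I$ consists of those $w$ in this support for which $I$ is nbc in the matroid of bases of maximal $w$-weight. Hence the homeomorphism type of $\calN_I$ does not depend on $\calG$. The Cohen--Macaulay property is topological \cite{Mun}, so $\kk[\calN_I]$ is always Cohen--Macaulay of Krull dimension $r$.

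\smallskip\noindent\emph{Step IV: exactness and linearity.}
By Steps II and III, each $P_p$ has depth at least $r\ge p$. The acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{Eis} says that in such a complex, if some $H_p$ with $p>0$ is nonzero, then the highest one has positive depth. By Step I it has finite length, which is impossible. So $P$ is a resolution of $A$.

Under the additional hypotheses, $R$ is Koszul and each $\kk[\calN_I]$ is a retract of $R$. By (K2), $P_p$ is $p$-linear. The space $\Tor_i^R(A,\kk)$ is filtered by subquotients of the spaces $\Tor^R_{i-p}(P_p,\kk)$, so it is concentrated in degree $i$. Now (K1) applies.
\end{proof}

For the maximal building set, Step III shows that the subcomplexes $\calN_I$ are induced. This strengthens the theorem of \cite{MM} on Chow rings of matroids.

\begin{corollary}\label{cor:max}
For the maximal building set of any matroid, $A$ is $0$-linear over $R$.
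\end{corollary}

Recall that $M$ is \emph{supersolvable} if it has a maximal chain of modular flats $\varnothing=Z_0\subset Z_1\subset\cdots\subset Z_r=E$.

\begin{theorem}\label{th:SS}
Let $\calG$ be any building set of a supersolvable matroid. The following are equivalent:
\begin{enumerate}
\item $\calG$ is constructible;
\item $\calG$ is flag;
\item $A$ is quadratic;
\item $A$ is Koszul.
\end{enumerate}
This holds over $\mathbb{Z}$ and over any field. If these conditions are satisfied, then $A$ is $0$-linear over $R$.
\end{theorem}

\begin{proof}
Say that the elements of $Z_j\setminus Z_{j-1}$ have \emph{level} $j$, and order $E$ so that levels weakly increase. By modularity, the line through two elements of the same level contains an element of lower level. In particular, the elements of an nbc set have distinct levels.

The implication (4)$\Rightarrow$(3) is standard, and (3)$\Rightarrow$(1) is Corollary \ref{cor:constr}.

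\smallskip\noindent\emph{(1)$\Rightarrow$(2).}
Suppose that $G_1,\ldots,G_k$ is a pairwise nested antichain with $k\ge3$ and join $F\in\calG$. Each $G_i\cup G_j$ is a flat, so $U=\bigcup_iG_i$ contains the line through any two of its points.

We show by induction on $j$ that $U_j=U\cap Z_j$ is a flat. We may assume that $U$ has an element $p$ of level $j$. The flat $U_{j-1}\vee p$ covers $U_{j-1}$, so it meets $Z_{j-1}$ in $U_{j-1}$. Let $a\ne p$ have level $j$, and let $c$ be the point of lower level on the line through $a$ and $p$. Each of the conditions $a\in U$ and $a\in U_{j-1}\vee p$ is equivalent to $c\in U_{j-1}$. Hence $U_j=U_{j-1}\vee p$. In particular $U=F$.

Choose a minimal member $G\subseteq F$ of $\calG$ which is not contained in any $G_i$. Since $U=F$, it is not an atom. It is therefore the join of two smaller members, and so $G\subseteq G_i\vee G_j$ for some $i,j$. But then $G$ lies in a factor of $G_i\vee G_j$, that is, in $G_i$ or $G_j$. This is a contradiction.

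\smallskip\noindent\emph{(2)$\Rightarrow$(4).}
Let $I$ be nbc in $M$, and let $K$ be a flat such that $I\setminus K$ is not nbc in $M/K$. We claim that $M$ has a circuit $\{p,a,c\}$ with
\[
p\in K,\qquad a\in I\setminus K,\qquad c<a .
\]
This is clear if some $p\in K$ has the same level as some $a\in I\setminus K$, so assume otherwise. Then for $a\in I\setminus K$ of level $j$, modularity gives
\[
(K\vee Z_{j-1})\cap Z_j=(K\cap Z_j)\vee Z_{j-1}=Z_{j-1},
\]
and so $a\notin K\vee Z_{j-1}$. Take a circuit $C$ of $M/K$ with least element $c$ such that $C\setminus\{c\}\subseteq I$. Let $a=\max C$, of level $j$. Since $a\notin K\vee Z_{j-1}$, another element of $C$ has level $j$. The levels in $I$ are distinct, so this element is $c$, and $C=\{c,a\}$. The line through $c$ and $a$ contains a point $p$ of lower level, and $p\in K\vee a$. If $p\notin K$, then $a\in K\vee p\subseteq K\vee Z_{j-1}$, which is false. This proves the claim.

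Now let $\sigma\in\calN\setminus\calN_I$. Then $I\setminus K$ is not nbc in $M/K$ for some $K=\sigma_{<G}$ with $G\in\sigma\cup\{E\}$. Take $p,a,c$ as in the claim, and $G'\in\sigma$ with $p\in G'\subseteq K$. The elements $c<a$ are parallel in $M/G'$, so $G'$ is not a vertex of $\calN_I$. Thus $\calN_I$ is induced, and Theorem \ref{th:res} applies over every field.
\end{proof}

\begin{example}
The minimal building set of the braid arrangement consists of the partitions of $\un$ with one non-singleton block. It is constructible, so we recover the Koszulness of $H^\bullet(\Mbar_{0,n+1},\mathbb{Z})$. For $n\ge6$, add to it all partitions with two blocks of size three and no other non-singleton block, together with all their coarsenings. The result is again a constructible building set, so its ring is Koszul. It is not covered by \cite{Cor}. Indeed, up to relabelling, any maximal modular chain contains the partition whose only non-singleton block is $12345$. Its meet with $123|456$ is $123|45$, which is not in the building set.
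\end{example}

\section{Quadratic rings which are not Koszul}

Let $n\ge3$, and let $\calB$ be a flag building set of the Boolean matroid on $\un$ which contains all subsets of size at least $n-1$. Consider the arrangement of $n+2$ hyperplanes in $\mathbb{P}^n$ given by the linear forms
\[
z_1,\ \ldots,\ z_n,\qquad z_1+\cdots+z_n,\qquad z_0,
\]
labelled $1,\ldots,n,u,v$. Put $H=\un\cup\{u\}$, $L=\{u,v\}$ and $E=H\cup\{v\}$, and define
\[
\widehat\calB=(\calB\setminus\{\un\})\cup\{\{u\},\{v\},L,H,E\}.
\]
We write $A$ for the ring of $\calB$ and $\widehat A$ for the ring of $\widehat\calB$.

Let $\Lambda$ be the poset of all unions of non-singleton members of $\calB$, including the empty union. For $F\in\Lambda$ with factors $F_1,\ldots,F_c$, put $\rho(F)=\sum_i(|F_i|-1)$. All these factors have at least two elements, so $\rho$ is strictly increasing on $\Lambda$. We have $\rho(\un)=n-1$. Call a pair $(F,q)$ with $F\in\Lambda\setminus\{\un\}$ \emph{bad} if the open interval $(F,\un)$ of $\Lambda$ satisfies
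\[
\widetilde H_q((F,\un),\kk)\ne0\qquad\text{and}\qquad q\ne n-3-\rho(F).
\]

\begin{theorem}\label{th:crit}
The set $\widehat\calB$ is a flag building set, so $\widehat A$ is quadratic. The algebra $\widehat A$ is Koszul if and only if there are no bad pairs. If all bad pairs have $q\ge m$, then $\Tor_i^{\widehat A}(\kk,\kk)$ is concentrated in degree $i$ for $i\le m+2$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:SS}, or by \cite[Section 5]{Dot}, the algebra $A$ is Koszul. Let $h\in A$ be the simplicial generator of $\un$, and let $J\subset A$ be the annihilator of $h$. We first decide when $J$ is $1$-linear, and then show that this is equivalent to the Koszulness of $\widehat A$.

\smallskip\noindent\emph{Step I: the annihilator of $h$.}

\begin{lemma}\label{lm:J}
The ideal $J$ is generated by the elements $h-h_G$ with $|G|=n-1$. It is $1$-linear if and only if there are no bad pairs. If all bad pairs have $q\ge m$, then $\Tor^A_i(J,\kk)$ is concentrated in degree $i+1$ for $i\le m$.
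\end{lemma}

\begin{proof}
We have $A=\bigoplus_{K\in\Lambda}A_K$. For $F\in\Lambda$, the retract $A^F$ is the cohomology ring of a smooth projective toric variety of dimension $\rho(F)$. By Poincar\'e duality, the $A$-module
\[
D^F=\Hom_\kk(A^F,\kk)(1-n)=\Bigl(\bigoplus_{K\subseteq F}A_K^*\Bigr)(1-n)
\]
is isomorphic to $A^F$ with its generator placed in degree $n-1-\rho(F)$. By (K2), it is $(n-1-\rho(F))$-linear. These modules are submodules of $D^{\un}\cong A$. Since $hA=A_{\un}$, this isomorphism identifies $J$ with $\sum_{F\ne\un}D^F$.

Form the complex
\[
C_j=\bigoplus_{F_0\subsetneq\cdots\subsetneq F_j\subsetneq\un}D^{F_0},\qquad F_i\in\Lambda,
\]
with the simplicial differential, where the omission of $F_0$ uses the inclusion $D^{F_0}\subset D^{F_1}$. As a complex of vector spaces, it is the direct sum over $K\ne\un$ of $A_K^*$ tensored with the chain complex of the half-open interval $[K,\un)$. That interval is contractible, so $C$ is a resolution of $J$.

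Filter $C$ by $\rho(F_0)$. This gives a spectral sequence converging to $\Tor^A(J,\kk)$ whose first page is the sum of the spaces
\[
\Tor^A_p(D^F,\kk)\otimes\widetilde H_q((F,\un),\kk).
\]
Such a term has homological degree $p+q+1$ and internal degree $p+n-1-\rho(F)$. Call the difference $n-2-\rho(F)-q$ its \emph{excess}. Since $\rho$ is strictly increasing, a nonzero term has excess at least $1$, and its excess is greater than $1$ exactly when $(F,q)$ is bad. This proves the last assertion, and the linearity of $J$ when there are no bad pairs.

Conversely, choose a bad pair $(F,q)$ with $\rho(F)$ maximal, and consider its term with $p=0$. The differentials preserve internal degree, strictly increase $\rho$, and increase the excess by one. No differential hits our term, because terms with smaller $\rho$ have larger internal degree. No differential leaves it, because terms with larger $\rho$ have excess $1$. So it survives, and $J$ is not $1$-linear.

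Finally, the terms of homological degree zero come from the maximal elements of $\Lambda\setminus\{\un\}$, which are the $n$ subsets of size $n-1$. So $J$ is generated by at most $n$ linear forms. The $n$ forms $h-h_G$ are linearly independent. They lie in $J$ by \eqref{eq:rel}, applied to $G$ and the complementary atom.
\end{proof}

\smallskip\noindent\emph{Step II: a presentation of $\widehat A$.}
The flats of the arrangement other than $H$ and $E$ are the subsets of $E$ with at most $n-1$ elements in $H$, and they are independent. The maximal members of $\widehat\calB$ in such a flat $K$ are the $\calB$-factors of $K\cap\un$, together with $K\cap L$ if it is nonempty. They partition $K$, so $\widehat\calB$ is a building set.

The incomparable pairs with join in $\widehat\calB$ are the following:
\begin{itemize}
\item the incomparable pairs in $\calB$ with union in $\calB$;
\item the pairs $(G,\{u\})$ and $(G,L)$ with $G\subset\un$ and $|G|=n-1$;
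\item the pairs $(\{u\},\{v\})$, $(H,\{v\})$ and $(H,L)$.
\end{itemize}
A pairwise nested antichain of size at least three thus contains neither $H$ nor $E$, and contains at most one of $\{u\},\{v\},L$. Its remaining members, of which there are at least two, belong to $\calB$. Their union $S$ is not in $\calB$ because $\calB$ is flag, and hence $|S|\le n-2$. The join of the antichain is then the union of $S$ and a subset of $L$, and it is not in $\widehat\calB$. So $\widehat\calB$ is flag.

Write $h=h_H$, $g=h_L$ and $t=h_E$. The first group of pairs gives the relations of $A$. The pairs $(G,\{u\})$ give $h(h-h_G)=0$, which already holds in $A$. The remaining pairs give $g^2$, $t(t-h)$, $(t-g)(t-h)$ and $(t-g)(t-h_G)$. With Lemma \ref{lm:J}, we obtain
\begin{equation}\label{eq:hat}
\widehat A=A[t,g]\big/\bigl(g^2,\ t(t-h),\ g(t-h),\ (t-g)J\bigr).
\end{equation}

Setting $t=g=0$ defines a retraction $\widehat A\to A$. The element $y=t-h$ is killed by $t$ and $g$, so $y\widehat A$ is a quotient of $A(-1)$. The socle of $A$ is spanned by $h^{n-1}$. Since $h^n=0$ and $th=t^2$, we have $yh^{n-1}=t^n$, which is nonzero by \eqref{eq:FY}. Therefore
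\begin{equation}\label{eq:y}
y\widehat A\cong A(-1)
\end{equation}
as $\widehat A$-modules. Since $hJ=0$, the quotient by $y$ is the trivial extension
\[
T=\widehat A/y\widehat A=A[g]/(g^2,gJ)=A\oplus W,\qquad W\cong(A/J)(-1).
\]

\smallskip\noindent\emph{Step III: comparison of resolutions.}
The retraction $T\to A$ has kernel $W$, on which $T$ acts through $A$. By (K2), we have $\mathsf{P}^T_A=1+s\mathsf{P}^T_W=1+s\mathsf{P}^T_A\mathsf{P}^A_W$. Hence
\[
\mathsf{P}^T_\kk=\frac{\mathsf{P}^A_\kk}{1-s\mathsf{P}^A_W}=\frac{\mathsf{P}^A_\kk}{1-sz-s^2z\,\mathsf{P}^A_J}.
\]
There is no cancellation in the expansion of this series. As $A$ is Koszul, $\Tor_i^T(\kk,\kk)$ is concentrated in degree $i$ for all $i\le m+2$ if and only if $\Tor^A_i(J,\kk)$ is concentrated in degree $i+1$ for all $i\le m$.

Suppose that $\widehat A$ is Koszul. By (K2) and \eqref{eq:y}, the ideal $y\widehat A$ is $1$-linear, so $T$ is $0$-linear over $\widehat A$. By (K1), $T$ is Koszul. Thus $J$ is $1$-linear, and there are no bad pairs.

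Conversely, suppose that all bad pairs have $q\ge m$. Then $\Tor_i^T(\kk,\kk)$ is concentrated in degree $i$ for $i\le m+2$. We prove the same for $\widehat A$ by induction on $i$. For $1\le j\le i$, \eqref{eq:y} gives
\[
\Tor_j^{\widehat A}(T,\kk)\cong\Tor^{\widehat A}_{j-1}(A,\kk)(-1).
\]
By (K2), the graded dimension of $\Tor^{\widehat A}_{j-1}(A,\kk)$ is bounded by that of $\Tor^{\widehat A}_{j-1}(\kk,\kk)$. So $\Tor_j^{\widehat A}(T,\kk)$ is concentrated in degree $j$ by induction, and \eqref{eq:change} completes the inductive step. If there are no bad pairs, this holds for every $m$, and $\widehat A$ is Koszul.
\end{proof}

Now let $\Delta$ be a flag simplicial complex with vertex set $\un$ and dimension at most $n-3$. Let $\calB_\Delta$ consist of the singletons and the non-faces of $\Delta$. It is a building set containing all subsets of size at least $n-1$. A pairwise nested antichain with at least two members consists of singletons that are pairwise joined by edges of $\Delta$, so its union is a face. Hence $\calB_\Delta$ is flag. Denote by $Y_\Delta$ the wonderful model of $\widehat\calB_\Delta$; it has dimension $n$.

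\begin{theorem}\label{th:universal}
The ring $H^\bullet(Y_\Delta,\mathbb{Z})$ is quadratic, and $H^\bullet(Y_\Delta,\kk)$ is Koszul if and only if $\widetilde H_i(\Delta,\kk)=0$ for all $i\ge1$. In particular:
\begin{enumerate}
\item For every $n\ge4$, there is a wonderful model of dimension $n$ with a flag building set whose cohomology is not Koszul over $\mathbb{Z}$ or over any field, although $\Tor_i(\kk,\kk)$ is concentrated in degree $i$ for all $i\le n-2$.
\item For every finite set of primes, there is a wonderful model with a flag building set whose cohomology over $\kk$ fails to be Koszul exactly when the characteristic of $\kk$ belongs to that set.
\end{enumerate}
\end{theorem}

\begin{proof}
The poset $\Lambda$ consists of $\varnothing$ and the non-faces. For a non-face $F\ne\un$ we have $\rho(F)=|F|-1$. The interval $(F,\un)$ is the proper part of a Boolean lattice, so it is a sphere of dimension $n-|F|-2=n-3-\rho(F)$. It gives no bad pair.

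Taking complements identifies $(\varnothing,\un)$ with the opposite of the poset of nonempty faces of the Alexander dual of $\Delta$. Hence
\[
\widetilde H_q((\varnothing,\un),\kk)\cong\widetilde H^{\,n-3-q}(\Delta,\kk).
\]
So the bad pairs are the pairs $(\varnothing,n-3-i)$ with $i\ge1$ and $\widetilde H^i(\Delta,\kk)\ne0$, and Theorem \ref{th:crit} gives the criterion.

For (1), take the cycle on $n$ vertices, whose only bad pair is $(\varnothing,n-4)$. For (2), triangulate a wedge of the Moore spaces $S^1\cup_pe^2$ for the given primes $p$, and take the barycentric subdivision.
\end{proof}

Barycentric subdivision makes any finite complex flag, and adding two isolated vertices ensures the bound on the dimension. So the higher homology of every finite complex occurs in the criterion. The $4$-cycle gives a fourfold with even Betti numbers $1,9,17,9,1$.

\begin{example}\label{ex:complete}
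A building set is \emph{complete} \cite{CFL,Xi} if, for some order on the atoms, the closure of every nonempty initial segment of a member is a member. Let $n=6$, and let $\calB$ consist of the singletons, the sets $34$ and $56$, and all sets meeting $\{1,2\}$. These are the connected subsets of a graph, so $\calB$ is a flag building set. It contains all sets of size five. The flag building set $\widehat\calB$ is complete for the order $1<\cdots<6<u<v$.

For $F=3456$ we have $n-3-\rho(F)=1$, while $(F,\un)$ consists of the two incomparable sets $13456$ and $23456$. So $(F,0)$ is a bad pair. Thus a building set which is both flag and complete need not give a Koszul ring.
\end{example}

We now show that there are no counterexamples of dimension less than four.

\begin{theorem}\label{th:low}
If $M$ has rank at most four, then the following are equivalent, over $\mathbb{Z}$ and over any field: $\calG$ is constructible, $A$ is quadratic, $A$ is Koszul.
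\end{theorem}

\begin{proof}
It suffices to find a quadratic Gr\"obner basis over $\kk$ when $\calG$ is constructible. Ranks one and two are trivial. Call the members of $\calG$ of ranks two and three, other than $E$, \emph{lines} and \emph{planes}. Put $h=h_E$, and let $m$ be the number of members that are not atoms. By \eqref{eq:rel}, we have $h_\ell^2=0$ for a line $\ell$, and $h_G^2=h_Gh_{G'}$ whenever $G'\subset G$ are members whose ranks differ by one. We list the variables in some order, and use the lexicographic order in which later variables are larger.

Let $r=4$. Then $\dim A=2m+2$ by \eqref{eq:FY}. Every plane contains a line. The join of two distinct lines is $E$ or a plane, since two lines spanning a flat of rank three lie in the same factor.

If there is a plane, start the list with a line, a plane containing it, and $E$. Otherwise start with two lines whose join is $E$, followed by $E$. In both cases the squares of these three variables are leading monomials. Then repeat the following step: add a new plane containing a listed line if there is one, and otherwise add a new line. The list stays closed under joins and eventually contains all $m$ members. Call a quadratic form \emph{old} if it involves only the variables preceding the one being added.

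A new plane $P$ contains exactly one listed line $\ell$, and $h_P^2=h_Ph_\ell$. Moreover, $h_Ph=h^2$. Any other listed $G$ satisfies $G\vee P=E$, which gives $h_Ph_G=hh_G$. These last products are old.

For a new line $\ell$, we have $h_\ell^2=0$. If $G$ is listed and $G\vee\ell$ is a plane $P$, then $P$ is listed and $h_\ell h_G=h_P^2$ is old. If $G\vee\ell=E$, then $h_\ell h_G\equiv h_\ell h$ modulo old forms.

In both cases, the square of the new variable is a leading monomial, and so are all but at most one of its products with earlier variables. So at most $8+2(m-3)=\dim A$ monomials are not divisible by a quadratic leading monomial. The quadratic relations therefore form a Gr\"obner basis.

Let $r=3$, so that $\dim A=m+2$. Start the list with a line and $E$, whose squares are leading monomials. For each later line $\ell$, the product of $h_\ell$ with any earlier variable equals $h^2$. The corresponding count is $4+(m-2)=\dim A$.
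\end{proof}

\section{Application to homotopy invariants}

Wonderful models are simply connected and K\"ahler, and hence formal \cite{DGMS}. By \cite{Ber}, such a space is rationally coformal if and only if its rational cohomology is Koszul. In that case its rational homotopy Lie algebra is the Koszul dual of its cohomology. So Theorem \ref{th:universal} shows that $Y_\Delta$ is coformal exactly when $\Delta$ has no rational homology in positive degrees.

In the positive cases, linearity over the face ring gives more than coformality. The following is a counterpart of Mostovoy's embedding of $\pi_1(\Mbar_{0,n+1}(\mathbb{R}))$ in a right-angled Coxeter group \cite{Mos}.

\begin{theorem}\label{th:homotopy}
Let $Y$ be the wonderful model of a supersolvable arrangement with a constructible building set, or of any arrangement with the maximal building set. Let $\mathfrak{r}$ be the graded Lie algebra over $\mathbb{Q}$ with a generator $\xi_D$ of degree one for each boundary divisor $D$, and with relations $[\xi_D,\xi_{D'}]=0$ whenever $D\cap D'\ne\varnothing$, including the case $D=D'$. Then $\pi_*(\Omega Y)\otimes\mathbb{Q}$ is isomorphic to the Lie subalgebra of $\mathfrak{r}$ generated by the elements
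\[
\sum_D(\gamma\cdot D)\,\xi_D,\qquad\gamma\in H_2(Y,\mathbb{Q}).
\]
\end{theorem}

\begin{proof}
Take $\kk=\mathbb{Q}$, and fix $a\in E$. The relation $\theta_a$ eliminates $x_E$, so $R_0=R/(\theta_a)$ is the face ring of the flag complex $\calN\setminus\{E\}$. Its Koszul dual Lie algebra is $\mathfrak{r}$.

By Theorem \ref{th:SS} or Corollary \ref{cor:max}, together with (K1), the map $\Tor^R(\kk,\kk)\to\Tor^A(\kk,\kk)$ is onto. It factors through $\Tor^{R_0}(\kk,\kk)$, so $\Ext_A(\kk,\kk)\to\Ext_{R_0}(\kk,\kk)$ is injective. These are the enveloping algebras of $\pi_*(\Omega Y)\otimes\mathbb{Q}$ and of $\mathfrak{r}$. Both are generated in degree one, where the map is dual to $x_G\mapsto[D_G]$.
\end{proof}

\end{document}
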